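\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\pd}{proj.dim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\mean}{Mean}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\Ch}{\mathrm{Csh}_G(\X_\bullet)}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vh}{\mathbf{h}}
\newcommand{\vk}{\mathbf{k}}

\begin{document}
\title[Projective Dimension by a Single Average]
{Projective Dimension of Smooth Representations by a Single Average}
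\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Hristova--Rumynin bound on the projective
dimension of smooth representations of a group acting on a contractible
simplicial set. Its only representation-theoretic ingredient is one finite
average. We also give a direct proof of their localisation theorem.
\end{abstract}

\maketitle

Two classical ideas meet in this note. The first is Bernstein's \cite{Bern}:
the chain complex of the Bruhat-Tits building resolves every smooth
representation of a $p$-adic group, so the dimension of the building bounds
the projective dimension. Hristova and Rumynin \cite[Th.~3.5]{HR} extended
this bound to a locally compact totally disconnected group acting on a
contractible simplicial set, with stabilisers compact modulo a central
subgroup $A$. Their theorem covers complete Kac-Moody groups.

The second is Maschke's: one makes a linear map equivariant by averaging its
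conjugates. Gasch\"utz \cite{Gas} and Higman \cite{Hig} turned this into a
criterion for relative projectivity. Blanc used it to show that the smooth
regular representation is projective (see \cite[Lemme~1]{BD} and
\cite[Sec.~1.3]{Tri}).

All the difficulty of the bound lies in showing that the terms
$C_k\otimes V$ of Bernstein's resolution are projective. The proof in
\cite{HR} goes through four steps:
\begin{enumerate}
\item representations of a stabiliser are semisimple, by Haar integration;
\item the chain module $C_k$ is a sum of induced modules;
\item induction preserves projectives, by Frobenius reciprocity;
\item tensoring with $V$ preserves projectives.
\end{enumerate}
It also uses a Hecke algebra to supply enough projectives. The shortest account
known to us is Rumynin's \cite[Th.~2.5]{Rum}, written for characteristic zero
and trivial $A$. It quotes (1) and keeps (2)--(4). Castellano and Weigel use
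(1)--(3) for rational permutation modules \cite[Prop.~3.2]{CW}. Step (4) is
less formal than it looks, because the module $\Hom_\F(V,W)$ used to prove it
need not be smooth. One repairs this with the projection formula or with a
second appeal to (1).

We replace all four steps by one formula, (\ref{sigma}) below, which writes
down the required lifting on $C_k\otimes V$ directly. The point is to average
over the set of group elements that carry a base simplex to a given simplex,
rather than over a stabiliser. Translation permutes these sets, so
equivariance is a change of variable. No Haar measure, Hecke algebra, induced
module, character decomposition or tensor lemma is needed. The theorem, the
resolution and the idea of averaging belong to the authors named above. Our
contribution is this shortcut.

Here is the plan. In Section~\ref{means} we define the mean of a function on a
coset; it is a finite sum. In Section~\ref{proj} we use it to prove a
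criterion for projectivity (Proposition~\ref{criterion}). Neither section
involves a space.

In Section~\ref{dim} the group acts on a contractible simplicial set, and we
deduce the main theorem (Theorem~\ref{main}) under exactly the hypotheses of
\cite{HR}. The only outside facts in the proof are the basics of simplicial
sets and cellular homology.

Section~\ref{cosh} is independent of the averaging and drops the assumptions
on compactness, contractibility and the field. There we prove the other
principal result of \cite{HR}, a localisation theorem modelled on that of
Schneider and Stuhler \cite[Th.~V.1]{SS}. We use the adjunction between
homology in degree zero and constant cosheaves. For buildings it is known from
Ronan and Smith \cite{RS}, Pa\v{s}k\=unas \cite[Prop.~5.13]{Pas} and Dat and
Fintzen \cite[3.2.2]{DF}. We add a grading that takes care of disconnected
spaces.

\section{Means over Cosets}\label{means}

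Throughout, $G$ is a locally compact totally disconnected group, $A$ is a
closed central subgroup and $\F$ is a field. A representation of $G$ over $\F$
is \emph{smooth} if every vector has an open stabiliser.

We call an open subgroup $H\geq A$ \emph{ordinary} if $H/A$ is compact and
$\F$ is $H/A$-ordinary. The latter means that the characteristic of $\F$
divides the index of no open subgroup of $H/A$. Thus, for every open $L$ with
$A\leq L\leq H$, the index $|H:L|$ is finite and invertible in $\F$.

Let $T\subseteq G$ be a left coset of an ordinary subgroup $H$, and let $E$ be
a vector space. Call a function $f:T\to E$ \emph{periodic} if, for some $L$ as
above, it is constant on every coset $\vg L\subseteq T$. Its \emph{mean} is
$$
\mean_{\vg\in T}f(\vg)=\frac{1}{|H:L|}\sum_{\vg L\subseteq T}f(\vg).
$$
Passing to a smaller $L'$ repeats each summand $|L:L'|$ times, so the mean does
not depend on $L$. The formula shows that the mean is linear in $f$, commutes
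with linear maps $E\to E'$, and takes a constant function to its value. It also
shows that, for $\vh\in G$ and a periodic function $f$ on $\vh T$,
\begin{equation}\label{shift}
\mean_{\vg\in\vh T}f(\vg)=\mean_{\vg\in T}f(\vh\vg).
\end{equation}

\begin{lemma}\label{periodic}
Let $s:P\to E$ be an $\F A$-linear map between smooth representations of $G$,
and let $v\in P$. Then $f(\vg)=\vg\,s(\vg^{-1}v)$ is periodic on $T$.
\end{lemma}

\begin{proof}
For $\vg\in T$, let $K_\vg$ be the open subgroup of $H$ fixing both
$\vg^{-1}v$ and $s(\vg^{-1}v)$. Then $f(\vg\vk\va)=f(\vg\vk)=f(\vg)$ for
$\vk\in K_\vg$ and $\va\in A$, so $f$ is constant on $\vg K_\vg A$. As $T/A$ is
compact, finitely many of these open sets cover $T$. Take for $L$ the
intersection of the corresponding subgroups $K_\vg A$.
\end{proof}

\section{Projective Smooth Representations}\label{proj}

Let $\M(G)$ be the category of smooth representations. Its full subcategory
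$\M_A(G)$ consists of those that are semisimple as $\F A$-modules. A simple
$\F A$-module is given by a character $\chi$ of $A$, possibly with values in an
extension of $\F$. The direct sums of copies of this module determine a
further full subcategory $\M_{A,\chi}(G)$. All three categories are closed
under subrepresentations and quotients, so their epimorphisms are the
surjections.

\begin{prop}[cf. \cite{Gas,Hig}]\label{criterion}
Let $\Omega$ be a $G$-set with ordinary stabilisers. Suppose that
$P\in\M_A(G)$ has a vector space decomposition $P=\bigoplus_{x\in\Omega}P_x$
such that $\vg P_x=P_{\vg x}$ for all $\vg$ and $x$. Then $P$ is projective in
$\M_A(G)$.
\end{prop}

\begin{proof}
Let $\varphi:P\to W$ and $q:E\to W$ be morphisms in $\M_A(G)$, with $q$
surjective. Since $E$ is $A$-semisimple, $\ker q$ has an $A$-stable
complement. Hence there is an $\F A$-linear map $s:P\to E$ with $qs=\varphi$.

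Choose a base point in each orbit of $\Omega$. For $x$ in the orbit of the
base point $y$, put $T_x=\{\vg\in G\mid \vg y=x\}$. This is a left coset of the
ordinary subgroup $G_y$, and $T_{\vh x}=\vh T_x$. By Lemma~\ref{periodic} we
can define a linear map $\sigma:P\to E$, summand by summand, by
\begin{equation}\label{sigma}
\sigma(v)=\mean_{\vg\in T_x}\ \vg\,s(\vg^{-1}v),\qquad v\in P_x .
\end{equation}
The map $q$ sends every term $\vg\,s(\vg^{-1}v)$ to $\varphi(v)$, so
$q\sigma=\varphi$. If $\vh\in G$ and $v\in P_x$, then $\vh v\in P_{\vh x}$, and
(\ref{shift}) gives
$$
\sigma(\vh v)=\mean_{\vg\in\vh T_x}\ \vg\,s(\vg^{-1}\vh v)
=\mean_{\vg\in T_x}\ \vh\vg\,s(\vg^{-1}v)=\vh\,\sigma(v).
$$
Thus $\sigma$ is an equivariant lifting of $\varphi$.
\end{proof}

\section{Projective Dimension and Simplicial Actions}\label{dim}

Let $\X_\bullet$ be a simplicial set. Its realisation $|\X|$ is a CW-complex
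whose $k$-cells are indexed by the set $\X_{(k)}$ of non-degenerate
$k$-simplices.

We understand a continuous action of $G$ that extends to $|\X|$ as in
\cite[Sec.~3]{HR}, where group elements may reorder vertices. So $G$ acts on
each set $\X_k$ with open stabilisers, and on $|\X|$ by homeomorphisms. For
$x\in\X_k$ and $\vg\in G$, a permutation $R(\vg,x)$ of $\{0,\ldots,k\}$ matches
the faces and degeneracies of $x$ with those of $\vg x$. If $x$ is
non-degenerate, $\vg$ carries the cell of $x$ onto the cell of $\vg x$,
permuting the barycentric coordinates according to $R(\vg,x)$.

The $k+1$ degeneracies of $x\in\X_{(k)}$ are distinct. An element fixing $x$
and these degeneracies therefore has $R(\vg,x)=1$ and fixes the cell of $x$
pointwise. Such elements form an open subgroup, which contains $A$ if $A$ acts
trivially on $\X_\bullet$.

\begin{thm}[{\cite[Th.~3.5]{HR}}]\label{main}
Let $\X_\bullet$ be a simplicial set of dimension $n$ with $|\X|$
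contractible, equipped with a continuous $G$-action that extends to $|\X|$ and
is trivial on $A$. Assume that, for every non-degenerate simplex $x$, the group
$G_x/A$ is compact and $\F$ is $G_x/A$-ordinary. Then, for every $\chi$,
$$
\pd(\M_A(G))\leq n\quad\text{and}\quad\pd(\M_{A,\chi}(G))\leq n .
$$
\end{thm}

\begin{proof}
Let $C_\bullet$ be the cellular chain complex of $|\X|$ over $\F$. By
naturality, it is a complex of $G$-modules. The space $C_k$ has a basis $[x]$,
$x\in\X_{(k)}$, with $\vg[x]=\pm[\vg x]$, and each $[x]$ is fixed by an open
subgroup containing $A$.

Take $V\in\M_A(G)$. Since $|\X|$ is contractible and $\F$ is a field, the
sequence
$$
0\to C_n\otimes V\to\cdots\to C_0\otimes V\to V\to0
$$
of $G$-modules, with the diagonal action, is exact. The module
$$
C_k\otimes V=\bigoplus_{x\in\X_{(k)}}[x]\otimes V
$$
is smooth, and over $A$ it is a direct sum of copies of $V$. So it lies in
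$\M_A(G)$. It is projective by Proposition~\ref{criterion}, applied with
$\Omega=\X_{(k)}$ and $P_x=[x]\otimes V$. Thus $V$ has a projective resolution
of length at most $n$.

If $V\in\M_{A,\chi}(G)$, the whole resolution lies in this full subcategory,
where its terms remain projective.
\end{proof}

The proof shows at the same time that both categories have enough projectives.
It applies word for word to any $\F$-acyclic $n$-dimensional CW-complex whose
cells $G$ permutes with ordinary stabilisers, provided each cell is fixed
pointwise by an open subgroup containing $A$.

\begin{ex}
Let $G$ itself be ordinary and let $|\X|$ be a point. The theorem says that
every short exact sequence in $\M_A(G)$ splits. So step (1) of the
introduction is now a consequence rather than an input. For finite $G$ and
trivial $A$ this is Maschke's theorem, and (\ref{sigma}) is Maschke's formula.
\end{ex}

\begin{ex}
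Let $G=\mathrm{GL}_m(\mathbb K)$, where $\mathbb K$ is a non-Archimedean local
field. Let $A$ be generated by the scalar matrix of a uniformiser, and let $\F$
have characteristic zero. The action on the barycentric subdivision of the
reduced Bruhat-Tits building gives $\pd(\M_A(G))\leq m-1$.
\end{ex}

\section{Cosheaves and Localisation}\label{cosh}

Now let $G$ act continuously on an arbitrary simplicial set $\X_\bullet$, with
$A$ acting trivially. A \emph{cosheaf} $\sC$ consists of vector spaces $\sC_x$
and corestrictions $\sC_x\to\sC_{\X(f)x}$, functorial in the non-decreasing
map $f$. It is \emph{equivariant} if $G$ acts by linear maps
$\sC_x\to\sC_{\vg x}$, compatibly with corestrictions, and each $\sC_x$ is
smooth over $G_x$. Equivariant cosheaves form a category $\Ch$. Homology in
degree zero is the functor
$$
\sH:\Ch\to\M(G),\qquad
\sH(\sC)=\operatorname{coker}\Big(d_1:\bigoplus_{e\in\X_1}\sC_e\to
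\bigoplus_{y\in\X_0}\sC_y\Big),
$$
where $d_1$ is the difference of the corestrictions to the two ends of an edge.
The functor $\sL$ sends a representation to the constant cosheaf.

Let $\Pi$ be the $G$-set of components of $|\X|$. Let $\M(G,\Pi)$ be the
category of smooth representations with a grading $V=\bigoplus_{c\in\Pi}V_c$
such that $\vg V_c=V_{\vg c}$; morphisms preserve the grading. The two ends of
an edge lie in the same component, so $\sH$ lifts to a functor
$\sH':\Ch\to\M(G,\Pi)$. In the other direction, put $\sL'(V)_x=V_c$ for $x$ in
the component $c$, with identity maps as corestrictions.

\begin{lemma}[cf. {\cite[Prop.~5.13]{Pas}}]\label{unit}
There are natural transformations $\eta:\mathrm{Id}\to\sL'\sH'$ and
$\varepsilon:\sH'\sL'\to\mathrm{Id}$ such that $\varepsilon$ and $\sH'(\eta)$
are isomorphisms.
\end{lemma}

\begin{proof}
Given $\alpha\in\sC_x$, corestrict it to a vertex of $x$, and let
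$\eta(\alpha)$ be the class of the result in $\sH'(\sC)$. Two vertices of $x$
are joined by an edge of $x$, and the two results differ by $d_1$ of the
corestriction of $\alpha$ to that edge. So the choice of vertex does not
matter. It follows that $\eta$ commutes with corestrictions and with $G$. It is
clearly natural.

The summand of $\sH'\sL'(V)$ indexed by $c$ is the ordinary homology
$H_0(c,V_c)$. As $c$ is connected, adding up the coefficients is an isomorphism
onto $V_c$. This defines $\varepsilon$. Finally, $\varepsilon\circ\sH'(\eta)$
fixes the class of every $\alpha\in\sC_y$, $y\in\X_0$, so it is the identity.
\end{proof}

On vertices, $\eta$ agrees with the comparison map used in \cite{HR}. That map
is set to zero on the other simplices, and has to be amended as above in order
to commute with corestrictions.

Let $\Sigma$ be the class of morphisms that $\sH$, or equivalently $\sH'$,
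turns into isomorphisms. Write $\sQ:\Ch\to\Ch[\Sigma^{-1}]$ for the
localisation and $\sH[\Sigma^{-1}]$ for the functor induced by $\sH$. What
remains is the formal argument for a reflective subcategory \cite[I.1.3]{GZ},
which we write out.

\begin{thm}[{\cite[Th.~4.7]{HR}}]\label{local}
The following statements hold.
\begin{enumerate}
\item $\Sigma$ admits a calculus of left fractions.
\item $\sH[\Sigma^{-1}]$ is conservative, is faithful and commutes with
colimits.
\item If $|\X|$ is connected, then
$\sH[\Sigma^{-1}]:\Ch[\Sigma^{-1}]\to\M(G)$ is an equivalence with
quasi-inverse $\sQ\sL$.
\item If $|\X|$ is connected, the same functors identify $\M_A(G)$ with the
localisation of the category of cosheaves whose spaces $\sC_x$ are
$A$-semisimple, taken at its morphisms in $\Sigma$. The same holds for
$\M_{A,\chi}(G)$ and the cosheaves of type $\chi$.
\end{enumerate}
\end{thm}

\begin{proof}
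Put $\sT=\sL'\sH'$. This functor inverts $\Sigma$, and every $\eta_\sC$ lies in
$\Sigma$ by Lemma~\ref{unit}.

(1) The class $\Sigma$ contains the identities and is closed under composition.
Given $s:\sC\to\sC'$ in $\Sigma$ and $f:\sC\to\sD$, naturality of $\eta$ gives
the Ore square
$$
\eta_\sD\circ f=\big(\sT(f)\,\sT(s)^{-1}\,\eta_{\sC'}\big)\circ s .
$$
If $f,f':\sC\to\sD$ satisfy $fs=f's$ for some $s\in\Sigma$, then
$\sT(f)=\sT(f')$, whence $\eta_\sD f=\eta_\sD f'$. These are the required
axioms.

(2) Let $\Phi:\Ch[\Sigma^{-1}]\to\M(G,\Pi)$ be induced by $\sH'$. Then
$\varepsilon$ is an isomorphism $\Phi\sQ\sL'\cong\mathrm{Id}$. The isomorphisms
$\sQ(\eta_\sC):\sC\to\sQ\sL'\Phi(\sC)$ are natural for morphisms of cosheaves,
hence also for their inverses, and these generate the localised category. So
$\Phi$ is an equivalence with quasi-inverse $\sQ\sL'$.

Now $\sH[\Sigma^{-1}]$ is $\Phi$ followed by forgetting the grading. The
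forgetful functor is faithful and conservative. It commutes with colimits,
since direct sums and cokernels are formed in each component separately.

(3) If $\Pi$ is a point, there is no grading to forget, and $\sL'=\sL$.

(4) The $A$-module $\sH(\sC)$ is a quotient of a direct sum of the $A$-modules
$\sC_y$. So $\sH$, like $\sL$, preserves $A$-semisimplicity and the type
$\chi$. Hence $\eta$ and $\varepsilon$ restrict to these full subcategories,
and the argument above applies to them unchanged.
\end{proof}

\end{document}
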